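\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Poisson transforms for the Rumin complex]{A short construction of Poisson
transforms for the Rumin complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap, Harrach and Julg constructed $SU(n+1,1)$-equivariant maps from the Rumin
complex of $S^{2n+1}$ to harmonic forms on complex hyperbolic space. We obtain these
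transforms in all degrees, for complex and for real forms, from a scaling argument in
the Siegel domain and Euler's formula for forms with constant coefficients.

The method also shows that their formula relating the exterior derivative to the
Rumin operators needs a factor $2$ on forms of type $(n+1,q)$ and $(p,n+1)$. We prove
the corrected formula, with the original constants, and show that no non-zero family
of transforms with coclosed values satisfies the uncorrected one.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
A hyperbolic space is bounded at infinity by a sphere, and the Poisson integral turns
functions on this sphere into harmonic functions in the interior. For real hyperbolic
space, P.-Y.\ Gaillard \cite{Gaillard} extended this to differential forms. His
transforms produce harmonic, coclosed forms and commute with the exterior derivative
up to constants. Their kernels are invariant forms on the product of the space and
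its boundary, a point of view developed for general groups by C.\ Harrach in
\cite{Harrach1} and \cite{Harrach2}.

The boundary of complex hyperbolic space is the CR sphere $S^{2n+1}$, whose de Rham
complex reduces to the Rumin complex \cite{Rumin}. In \cite{CHJ}, A.\ \v Cap, C.\
Harrach and P.\ Julg constructed transforms that descend to this complex. Their
Theorems 4.6 and 4.7 provide transforms with values in harmonic $(p,q)$-forms, one
for $p+q\le n$ and a family with two parameters for $p+q>n$. Their concluding Theorem
4.10 combines these into real transforms $\underline\Phi_k$. It asserts that the
values are harmonic, coclosed, and primitive or coprimitive, and that the Rumin
operators $D_k$ satisfy
\begin{equation}\label{eq:original}
 d\circ\underline\Phi_k=c_k\,\underline\Phi_{k+1}\circ D_k,\qquad
 c_k=\begin{cases}n-k+1& 0\le k\le n,\\ n-k-1& n<k\le 2n.\end{cases}
\end{equation}
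The proofs expand the kernels in products of seven invariant forms and compute the
action of the natural operators on these products. In the later article \cite{CHJ2},
the same authors construct transforms with harmonic and coclosed values for all
groups of real rank one. This uses representation theory, in particular formulae for
the Casimir operator on both spaces and the calculus of BGG sequences.

The purpose of this article is to give an elementary proof in the complex case. A
transform that descends to the Rumin complex is determined by a finite dimensional
linear map, which we call its symbol. It therefore suffices to know the symbols of
$d\circ\Phi$ and $\Phi\circ d$. The first is found by comparing homogeneities
(Proposition \ref{prop:interior}), and harmonicity and coclosedness follow from it at
once. The second is found by applying Stokes' theorem to constant forms on $\mathbb
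C^{n+1}$ (Proposition \ref{prop:boundary}). This also gives closed formulae for the
kernels, which replace the expansions in \cite{CHJ}. No result of \cite{CHJ} or
\cite{CHJ2} is used in the proofs. Theorem \ref{thm:complex} gives the transforms of
Theorems 4.6 and 4.7 of \cite{CHJ} and shows that there are no others. Theorem
\ref{thm:real} corresponds to their Theorem 4.10.

In one respect our statement differs from theirs, and it has to. We prove
\eqref{eq:original} for all components of type $(p,q)$ with $p,q\le n$, and hence in
full for $k<n$. For $p=n+1$ or $q=n+1$ the correct constant is $2c_k$. Proposition
\ref{prop:obstruction} shows that no other choice of transforms removes this factor,
so \emph{Theorem 4.10 of \cite{CHJ} does not hold as printed}. The introduction of
\cite{CHJ2} also speaks of a chain map. We have not examined the precise statement
made in the later sections of that article, but the same proposition limits the
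range of degrees in which it can hold.

Several ideas below are borrowed. Describing transforms by their symbols is due to
\cite[Section 2.2]{CHJ2}, and our diagonal transforms are modelled on the family
studied in Section 2.3 there. The factorials in \eqref{eq:weights} come from
\cite{CHJ}. Products of a power of the height function with a closed invariant form
on the nilradical, as used in Section \ref{3.1}, are familiar from G.\ Harder's work
on Eisenstein cohomology \cite{Harder}. Correcting a form by a multiple of the
contact form is Rumin's device. A transform from the middle of the Rumin complex to
harmonic forms already appears in \cite{JK}.

\section{Poisson transforms and their symbols}\label{2}
In this section we describe the Rumin complex in the ball model and reduce the study
of transforms to linear algebra. Throughout, $n\ge1$, and forms are complex valued
unless stated otherwise.

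\subsection{The ball and the CR sphere}\label{2.1}
Let $X$ be the unit ball and $S$ the unit sphere in $V=\mathbb C^{n+1}$. The group
$G=SU(n+1,1)$ acts on both, and the stabilizer $K$ of $0\in X$ acts on $V$ through
the full group $U(n+1)$. We normalize the invariant K\"ahler metric of $X$ to be
Euclidean at $0$. Let $\La^k$ be the space of $k$-forms on $V=T_0X$, also viewed as
differential forms with constant coefficients. Let $\om=\frac i2\sum dz_j\wedge d\bar
z_j$, and let $\vol$ be the volume form of $V$.

Write $\iota'$ and $\iota''$ for the insertion of $\sum z_j\partial_{z_j}$ and
$\sum\bar z_j\partial_{\bar z_j}$. The Euler field $E$ and the field $R=JE$ satisfy
$\iota_E=\iota'+\iota''$ and $\iota_R=i(\iota'-\iota'')$. Put
$$
\nu=\tfrac12d|z|^2,\qquad \theta=\iota_E\om,\qquad \mu=\iota_E\vol .
$$
Then $d\theta=2\om$ and $\iota_R\om=-\nu$. The components of $\nu$ of type $(1,0)$
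and $(0,1)$ are $\nu'=\frac12(\nu+i\theta)$ and $\nu''=\frac12(\nu-i\theta)$. On $S$,
the form $\mu$ is the volume form and $H=\ker\theta$ is the contact subbundle. Using
orthogonal projections, we regard $\La^*H^*_\xi\subset\La^*T^*_\xi S$ as subspaces of
$\La^*$ for each $\xi\in S$. Thus $\om=\nu\wedge\theta+\om_H$, where $\om_H$ is the
K\"ahler form of $H_\xi$.

We use the following standard facts on a Hermitian space of complex dimension $m$,
see \cite[Section 1.2]{Huybrechts}. Let $L$ be the wedge product with the K\"ahler
form. Elements of $\ker L^*$ are called primitive and elements of $\ker L$ are called
coprimitive. The Hodge star exchanges these two spaces. A form of degree $j\le m+1$
is primitive if and only if it is killed by $L^{m+1-j}$, and primitive forms of
degree above $m$ vanish. The exterior algebra is the direct sum of the isomorphic
images of the spaces of primitive $j$-forms under $L^s$, $0\le s\le m-j$. The
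summands with $s=m-j$ make up $\ker L$. Finally, the spaces of primitive
$(p,q)$-forms with $p+q\le m$ are irreducible and pairwise inequivalent under $U(m)$,
as follows from Pieri's rule, see \cite[\S15]{FH}.

From now on, $L$ refers to $H$. Let $W^k\subset\La^k$ consist of the primitive forms
for $k\le n+1$ and of the coprimitive forms for $k\ge n+1$; the two agree for
$k=n+1$. Since $*W^k=W^{2n+2-k}$, the wedge product pairs these two spaces
non-degenerately.

\subsection{The Rumin complex}\label{2.2}
Each cotangent space of $S$ is naturally a Heisenberg algebra. Its center is spanned
by $\theta$, and its bracket is a multiple of the form dual to $\om_H$. The Kostant
codifferential $\partial^*$ is the Lie algebra homology differential. It is
$G$-equivariant and, up to a non-zero factor, it is given by
$\partial^*a=\theta\wedge L^*(a|_H)$. Hence
$$
\ker\partial^*=\ker L^*\oplus(\theta\wedge\La^*H^*),\qquad
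\im\partial^*=\theta\wedge\im L^* .
$$
Put $\cZ=\Ga(\ker\partial^*)$ and $\cB=\Ga(\im\partial^*)$. The Rumin bundle $\cH_k$
is the degree $k$ part of $\ker\partial^*/\im\partial^*$. It is represented by the
$K$-invariant subbundle
$$
F^k=\begin{cases}\ker L^*\cap\La^kH^*&k\le n,\\
\theta\wedge(\ker L\cap\La^{k-1}H^*)&k>n.\end{cases}
$$
Let $F^k_{p,q}\subset F^k$ consist of the elements $h$, respectively $\theta\wedge
h$, with $h$ of type $(p,q)$. Here $0\le p,q\le n$, and $p+q$ equals $k$,
respectively $k-1$. From $\om=\nu\wedge\theta+\om_H$ we read off that
\begin{equation}\label{eq:F}
F^k\subset W^k,\qquad \nu\wedge F^k\subset W^{k+1},\qquad *F^k=\nu\wedge F^{2n+1-k}.
\end{equation}

\begin{lemma}\label{lem:split}
(i) We have $\Om^k(S)=\Ga(F^k)\oplus\cB^k\oplus d\cB^{k-1}$, and the first two
summands add up to $\cZ^k$. The projection $\Pi$ onto $\Ga(F^k)$ is a
$K$-equivariant differential operator.

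(ii) If $\psi\in\cZ^{2n+1-k}$ and $d\psi\in\cZ$, then $\int_S\psi\wedge\al=0$ for all
$\al\in\cB^k+d\cB^{k-1}$.
\end{lemma}
\begin{proof}
(i) We have $\La^*H^*=\ker L\oplus\im L^*=\ker L^*\oplus L(\im L^*)$. The first
splitting gives $\cZ^k=\Ga(F^k)\oplus\cB^k$. Since $d(\theta\wedge h)|_H=2Lh$, the
second shows that for each $\al$ there is a unique section $h$ of $\im L^*$ with
$\al-d(\theta\wedge h)\in\cZ$, and that $h$ depends tensorially on $\al$.

(ii) The Hodge star of $H$ maps $\ker L^*$ to $\ker L=(\im L^*)^\perp$. So elements
of $\cZ$ and $\cB$ of complementary degrees have zero wedge product. This settles
$\al\in\cB$, and Stokes' theorem then settles $\al\in d\cB$.
\end{proof}

By (i), each section of $\cH_k$ has a representative $\al\in\cZ^k$ with
$d\al\in\cZ^{k+1}$, and $d\al$ does not depend on its choice. The Rumin (or BGG)
operator is defined by $D_k[\al]=[d\al]$.

\subsection{Adapted transforms}\label{2.3}
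A \emph{Poisson transform} $\Phi:\Om^k(S)\to\Om^\ell(X)$ pulls a form back to
$X\times S$, multiplies it by a $G$-invariant kernel $\varphi$ of bidegree
$(\ell,2n+1-k)$, and integrates over $S$. Define $\kappa_\xi:\La^kT^*_\xi
S\to\Om^\ell(X)$ by $\varphi\wedge a=\kappa_\xi(a)\wedge\mu$, and put
$f(a)=\kappa_\xi(a)(0)$. Then
$$
\Phi(\al)=\int_S\kappa_\xi(\al_\xi)\,\mu,\qquad \Phi(\al)(0)=\int_Sf(\al)\,\mu .
$$
As $X=G/K$, the kernel is determined by $f$, and every $K$-equivariant bundle map
$f:\La^kT^*S\to\La^\ell$ arises from a kernel.

\begin{definition}
A Poisson transform $\Phi$ is \emph{adapted} if $\Phi\circ\partial^*=0$ and
$\Phi\circ d\circ\partial^*=0$, that is, if it vanishes on $\cB+d\cB$. Its
\emph{symbol} is then the restriction of $f$ to $F^k$.
\end{definition}

These are the conditions imposed in \cite{CHJ}. An adapted transform induces a
$G$-equivariant operator $\underline\Phi$ on $\Ga(\cH_k)=\cZ^k/\cB^k$, which
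determines it by Lemma \ref{lem:split}. Together with $\Phi$, also $*\circ\Phi$, the
type components of $\Phi$, $d\circ\Phi$ and $\Phi\circ d$ are adapted transforms. For
the last two, differentiate under the integral and use Stokes' theorem,
respectively. The transform $\Phi\circ d$ induces $\underline\Phi\circ D_{k-1}$.

\begin{prop}\label{prop:symbol}
Each $K$-equivariant bundle map $f:F^k\to\La^\ell$ is the symbol of exactly one
adapted transform.
\end{prop}
\begin{proof}
By Lemma \ref{lem:split} we must have $\Phi(\al)(0)=\int_Sf(\Pi\al)\,\mu$, which
proves uniqueness. Integration by parts rewrites this integral as $\int_S\tilde
f(\al)\,\mu$ for a unique, and hence $K$-equivariant, bundle map $\tilde f$. The
Poisson transform defined by $\tilde f$ maps the $G$-invariant space $\cB+d\cB$ to
forms that vanish at $0$, and hence everywhere.
\end{proof}

Given numbers $t=(t_{p,q})$, let $\Phi^t_k:\Om^k(S)\to\Om^k(X)$ be the adapted
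transform whose symbol is $a\mapsto t_{p,q}\,a$ on $F^k_{p,q}$. We call such
transforms \emph{diagonal}. We put $t_{p,q}=0$ if $(p,q)$ is not a type occurring in
$F^k$.

\section{Symbols and the exterior derivatives}\label{3}
We now compute the symbols of $d\circ\Phi$ and of $\Phi\circ d$.

\subsection{The derivative on complex hyperbolic space}\label{3.1}
For $\xi\in S$, grade the algebra $\La^*$ by giving $\nu$, $H^*_\xi$ and $\theta$ the
\emph{weights} $0$, $1$ and $2$. Then $F^k$ has weight $w_k=k$ for $k\le n$ and
$w_k=k+1$ for $k>n$. In particular, $w_k+w_{2n+1-k}=2n+2$.

\begin{prop}\label{prop:interior}
Let $\Phi$ be an adapted transform on $\Om^k(S)$ whose symbol $f$ has values of
weight $w$. Then the symbol of $d\circ\Phi$ is
\begin{equation}\label{eq:interior}
(2n+2-w_k-w)\,\nu\wedge f-2\,\om_H\wedge\iota_Rf .
\end{equation}
\end{prop}
\begin{proof}
We may take $\xi=(1,0,\dots,0)$. Write $z=(z_0,z')$. The coordinates
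$u=\frac{1+z_0}{1-z_0}$ and $v=\frac{z'}{1-z_0}$ identify $X$ with the Siegel domain
$y:=\operatorname{Re}u-|v|^2>0$. The stabilizer of $\xi$ contains the dilations
$(u,v)\mapsto(s^2u,sv)$ for $s>0$ and the translations
$$
(u,v)\mapsto(u+2\bar v_0\cdot v+|v_0|^2+ix,\ v+v_0),\qquad v_0\in\mathbb C^n,\
x\in\mathbb R .
$$
Together, these act transitively on $X$.

In the chart $(1/u,v/u)$ around $\xi$ one sees that translations act trivially on
$H_\xi$ and on $T_\xi S/H_\xi$, while dilations act on these spaces by $s^{-1}$ and
$s^{-2}$. Now $\cH_k$ is a subbundle of $\La^kH^*$ for $k\le n$ and a quotient of
$\theta\wedge\La^{k-1}H^*$ for $k>n$. So pullback acts on its fiber at $\xi$ by $1$
and by $s^{-w_k}$, respectively. The map $\kappa_\xi$ vanishes on $\im\partial^*$, and
for $g$ fixing $\xi$, invariance of the kernel says that
$\kappa_\xi(g^*a)=\det(g|_{T_\xi S})\,g^*\kappa_\xi(a)$. Hence for $a\in F^k_\xi$ the
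form $\kappa_\xi(a)$ is translation invariant and homogeneous of degree $2n+2-w_k$
under dilations.

Such a form is determined by its value at $z=0$, so we can write it down. Put
$\tau=\operatorname{Im}\partial y=\operatorname{Im}(\frac12du-\bar v\cdot dv)$. For
$\beta\in\La^*$, define $\tilde\beta\in\Om^*(X)$ by substituting
$$
\nu\mapsto dy/2y,\qquad\theta\mapsto\tau,\qquad dz'\mapsto dv,\qquad d\bar z'\mapsto
d\bar v .
$$
Then $\tilde\beta(0)=\beta$, and $\tilde\beta$ is translation invariant. It is
homogeneous of degree $w$ if $\beta$ has weight $w$. As $y(0)=1$, we conclude that
$$
\kappa_\xi(a)=y^{e/2}\,\widetilde{f(a)},\qquad e=2n+2-w_k-w .
$$
The substituted one-forms are closed except for $\tau$. At $z=0$ we have
$d\tau=-2\om_H$ and $dy=2\nu$, so $(d\kappa_\xi(a))(0)$ is given by
\eqref{eq:interior}.
\end{proof}

The second term of \eqref{eq:interior} vanishes if $f$ has values in some $F^j$ or
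$\nu\wedge F^j$. In particular, $d\circ\Phi^t_k$ has the symbol
\begin{equation}\label{eq:ddiag}
a\mapsto 2(n+1-w_k)\,t_{p,q}\;\nu\wedge a\qquad\text{on }F^k_{p,q}.
\end{equation}
Note that $n+1-w_k$ is never zero.

\subsection{Constant forms on the CR sphere}\label{3.2}
For $\eta\in\La^*$ of type $(b,c)$, Cartan's formula gives Euler's identities
\begin{equation}\label{eq:Euler}
d\iota'\eta=b\,\eta,\qquad d\iota''\eta=c\,\eta,\qquad
d\iota'\iota''\eta=b\,\iota''\eta-c\,\iota'\eta .
\end{equation}
Suppose that $\eta$ is primitive. Put $r=n+1-b-c\ge0$ and
$$
\rho(\eta)=\tfrac1{2(r+1)}\,\theta\wedge\iota_R\iota_E\eta,\qquad
\hat\eta=\eta+d\rho(\eta).
$$
Thus $\hat\eta$ is closed and congruent to $\eta$ modulo $\theta$ and $\om$.

\begin{lemma}\label{lem:constant}
The form $\om^r\wedge\hat\eta$ vanishes on $H$, and the pullbacks of $\hat\eta$,
$\iota'\eta$ and $\iota''\eta$ to $S$ lie in $\cZ$. Moreover, on $H$ we have
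\begin{equation}\label{eq:hat}
\iota_R\hat\eta=i\left(\tfrac{n+2-b}{r+1}\,\iota'\eta
-\tfrac{n+2-c}{r+1}\,\iota''\eta\right).
\end{equation}
\end{lemma}
\begin{proof}
Primitivity means that $\om^{r+1}\wedge\eta=0$. Apply $\iota'$, $\iota''$ and
$\iota_R\iota_E$ to this equation and restrict to $H$. We get
$$
\om^{r+1}\wedge\iota'\eta=\om^{r+1}\wedge\iota''\eta=0,\qquad
\om^r\wedge\bigl((r+1)\eta+\om\wedge\iota_R\iota_E\eta\bigr)=0 .
$$
On $H$, the last bracket equals $(r+1)\hat\eta$. In view of the degrees, these
equations say that $\iota'\eta$, $\iota''\eta$ and $\hat\eta$ are primitive on $H$.
Finally, on $H$ we have
$\iota_R\hat\eta=\iota_R\eta-\frac1{2(r+1)}d\iota_R\iota_E\eta$. Since
$\iota_R\iota_E=2i\,\iota'\iota''$, formula \eqref{eq:hat} follows from
\eqref{eq:Euler}.
\end{proof}

\subsection{The derivative on the sphere}\label{3.3}
Consider a diagonal transform $\Phi^t_k$ with $k\ge1$. For $0\le p,q\le n+1$ with
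$p+q=k$, put
\begin{equation}\label{eq:sigma}
\sigma_{p,q}=\begin{cases}2(n+1-k)\,t_{p,q}&k\le n,\\
(n+1-p)\,t_{p,q-1}+(n+1-q)\,t_{p-1,q}&k>n.\end{cases}
\end{equation}

\begin{prop}\label{prop:boundary}
The $(p,q)$-component of the symbol of $\Phi^t_k\circ d$ is
$a\mapsto\lambda\,\sigma_{p,q}\,(\nu\wedge a)^{p,q}$. Here $\lambda=1$ if $k>n+1$. If
$k\le n+1$, then
$$
\lambda=\tfrac{n+2-p}{n+2-k}\ \text{ on }F^{k-1}_{p-1,q},\qquad
\lambda=\tfrac{n+2-q}{n+2-k}\ \text{ on }F^{k-1}_{p,q-1},
$$
and the component vanishes on the other summands of $F^{k-1}$.
\end{prop}
\begin{proof}
By \eqref{eq:F}, the values of $\Phi^t_k$ at $0$ and the forms $\nu\wedge a$ lie in
$W^k$. So we may test the claim by taking the wedge product with an arbitrary $\ga\in
W^{2n+2-k}$ of type $(n+1-p,n+1-q)$. If $k\le n+1$, then $\ga=\om^r\wedge\eta$, where
$r=n+1-k$ and $\eta$ is primitive of type $(q,p)$. If $k\ge n+1$, then $\ga$ itself
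is primitive. Define a form on $S$ by
\begin{equation}\label{eq:psi}
\psi=\begin{cases}r\,t_{p,q}\;\theta\wedge\om^{r-1}\wedge\hat\eta&k\le n,\\
t_{p,q-1}\,\iota'\ga+t_{p-1,q}\,\iota''\ga+\sigma_{p,q}\,\rho(\ga)&k>n.\end{cases}
\end{equation}
From $d\theta=2\om$ and \eqref{eq:Euler} we get
$d\psi=\sigma_{p,q}\,\om^r\wedge\hat\eta$ for $k\le n+1$, and
$d\psi=\sigma_{p,q}\,\hat\ga$ for $k\ge n+1$. By Lemma \ref{lem:constant}, both
$\psi$ and $d\psi$ lie in $\cZ$. We claim that
\begin{equation}\label{eq:kernel}
\ga\wedge\Phi^t_k(\al)(0)=\Bigl(\int_S\psi\wedge\al\Bigr)\vol\qquad
\text{for all }\al\in\Om^k(S).
\end{equation}
By Lemma \ref{lem:split}, it suffices to take $\al\in\Ga(F^k)$. If $f$ is the symbol
of $\Phi^t_k$, then inserting $E$ shows that the left hand side is
$(\int_S\iota_E\ga\wedge f(\al))\vol$. For $k\le n$, only the type $(p,q)$
contributes, and $\om^r\wedge\al=0$ on $S$. Hence
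$\iota_E\ga\wedge f(\al)=r\,t_{p,q}\,\theta\wedge\om^{r-1}\wedge\eta\wedge\al
=\psi\wedge\al$. For $k>n$, we have $\rho(\ga)\wedge\al=0$, while $\iota'\ga$ pairs
only with $F^k_{p,q-1}$ and $\iota''\ga$ only with $F^k_{p-1,q}$. This proves
\eqref{eq:kernel}.

Now let $\al$ be a section of one of the summands of $F^{k-1}$. Using
\eqref{eq:kernel} and Stokes' theorem in the first line, and inserting $E$ in the
second, we get
\begin{align*}
\ga\wedge\Phi^t_k(d\al)(0)&=(-1)^k\Bigl(\int_Sd\psi\wedge\al\Bigr)\vol,\\
\ga\wedge\int_S(\nu\wedge\al)\,\mu&=(-1)^k\Bigl(\int_S\ga\wedge\al\Bigr)\vol .
\end{align*}
It remains to see that $d\psi\wedge\al=\lambda\,\sigma_{p,q}\,\ga\wedge\al$ on $S$.
For $k>n+1$, this holds because $\theta\wedge\al=\om\wedge\al=0$. For $k\le n+1$,
insert $R$ into these forms of top degree. We then have to compare
$\om^r\wedge\iota_R\hat\eta\wedge\al$ and $\om^r\wedge\iota_R\eta\wedge\al$ on $H$.
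Only $\iota'\eta$ contributes if $\al$ has type $(p,q-1)$, only $\iota''\eta$
contributes if $\al$ has type $(p-1,q)$, and neither does otherwise. So
\eqref{eq:hat} with $(b,c)=(q,p)$ gives the stated values of $\lambda$.
\end{proof}

\section{Transforms adapted to the Rumin complex}\label{4}
The main results now follow by comparing symbols.

\subsection{Transforms for complex forms}\label{4.1}
We first determine all adapted transforms that preserve the degree.

\begin{thm}\label{thm:complex}
Let $0\le k\le 2n+1$.

(i) The values of a diagonal transform $\Phi^t_k$ are harmonic and coclosed. They are
primitive for $k\le n$ and coprimitive for $k>n$.

(ii) Let $p+q=k$ with $0\le p,q\le n+1$. The adapted transforms
$\Om^k(S)\to\Om^{p,q}(X)$ are exactly the $(p,q)$-components of the diagonal
transforms. For $k\le n$ they form a space of dimension one, and their values are
harmonic, coclosed and primitive. For $k>n$ their values are harmonic and
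coprimitive, and the dimension is two if $p,q\le n$ and one otherwise.

(iii) An adapted transform $\Om^k(S)\to\Om^k(X)$ with coclosed values is diagonal.
\end{thm}
\begin{proof}
(i) Write $\Phi=\Phi^t_k$. By \eqref{eq:F}, the symbol of $*\Phi$ has values in
$\nu\wedge F^{2n+1-k}$, so \eqref{eq:interior} gives $d*\Phi=0$. By \eqref{eq:ddiag}
and \eqref{eq:F}, the symbol of $*d\Phi$ has values in $F^{2n+1-k}$, which has weight
$2n+2-w_k$. So \eqref{eq:interior} gives $d*d\Phi=0$. Hence the values of $\Phi$ are
coclosed and harmonic. At $0$ they lie in $W^k$, and the last claim follows by
equivariance.

(ii) A symbol amounts to a $U(H_\xi)$-equivariant map from $F^k_\xi$ to
$$
\La^k=\La^kH^*_\xi\oplus(\nu'\wedge\La^{k-1}H^*_\xi)\oplus
(\nu''\wedge\La^{k-1}H^*_\xi)\oplus(\nu\wedge\theta\wedge\La^{k-2}H^*_\xi).
$$
Apply Schur's lemma and the facts from Section \ref{2.1}. For $k\le n$, each
irreducible summand of $F^k_\xi$ occurs only once in $\La^k$, so every symbol is
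diagonal. For $k>n$, it occurs once in each of the two middle terms and nowhere else.
On this summand, a symbol is thus a linear combination of $\theta\wedge
h\mapsto\nu'\wedge h$ and $\theta\wedge h\mapsto\nu''\wedge h$. As
$\theta=-i(\nu'-\nu'')$, these two maps are multiples of the type components of the
inclusion. The free parameters are therefore $t_{p,q}$ for $k\le n$, and $t_{p,q-1}$
(if $p\le n$) and $t_{p-1,q}$ (if $q\le n$) for $k>n$. The properties of the values
follow from (i), since the Laplacian and the spaces $W^k$ respect the type
decomposition.

(iii) By (i) and the proof of (ii), it suffices to consider $k>n$ and a transform
$\Phi$ with symbol $\theta\wedge h\mapsto x_{p,q}\,\nu\wedge h$ on $F^k_{p,q}$. Up to
sign, $*(\nu\wedge h)$ is $\theta\wedge *_Hh$, which has weight $2n+4-w_k$. By
\eqref{eq:interior}, the symbol of $d*\Phi$ maps $\theta\wedge h$ to
$\pm2x_{p,q}\,\om\wedge *_Hh$. For $h\neq0$, this vanishes only if $x_{p,q}=0$.
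\end{proof}

Formulae \eqref{eq:psi} and \eqref{eq:kernel} give the kernels of the transforms in
(ii) explicitly for $k\ge1$. For $k=0$, the kernel is a multiple of the classical
Poisson kernel $y^{n+1}\mu$.

\subsection{Transforms for real forms}\label{4.2}
Put $m_{p,q}=(n+1-p)!\,(n+1-q)!$. For $0\le k\le 2n+1$, let $\Phi_k$ be the diagonal
transform with
\begin{equation}\label{eq:weights}
t_{p,q}=\frac{m_{p,q}}{n+1-k}\quad(k\le n),\qquad\qquad
t_{p,q}=\frac{m_{p+1,q+1}}{k-n}\quad(k>n).
\end{equation}
Its symbol commutes with complex conjugation, so $\Phi_k$ maps real forms to real
forms. The symbol is also injective, so $\underline\Phi_k$ is non-zero on the
sections of each irreducible summand of $\cH_k$.

Call a type $(p,q)$ \emph{extreme} if $p=n+1$ or $q=n+1$. Put $\varepsilon_{p,q}=2$
for extreme types and $\varepsilon_{p,q}=1$ otherwise, and let $\varepsilon$ act on
$\Om^{p,q}(X)$ as multiplication by $\varepsilon_{p,q}$.

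\begin{thm}\label{thm:real}
The $G$-equivariant operators $\underline\Phi_k:\Ga(\cH_k)\to\Om^k(X)$ have the
following properties.

(i) Their values are harmonic and coclosed. They are primitive for $0\le k\le n$ and
coprimitive for $n+1\le k\le 2n+1$.

(ii) With the constants $c_k$ from \eqref{eq:original}, we have
$$
d\circ\underline\Phi_k=c_k\;\varepsilon\circ\underline\Phi_{k+1}\circ D_k\qquad
\text{for }0\le k\le 2n .
$$
\end{thm}
\begin{proof}
Part (i) is a case of Theorem \ref{thm:complex}. For (ii), we compare the symbols of
$d\circ\Phi_k$ and $\varepsilon\circ\Phi_{k+1}\circ d$, using
\begin{equation}\label{eq:m}
(n+1-p)\,m_{p+1,q}=m_{p,q}\quad(p\le n),\qquad
(n+1-q)\,m_{p,q+1}=m_{p,q}\quad(q\le n).
\end{equation}
Consider the numbers \eqref{eq:sigma} for $\Phi_{k+1}$. If $k<n$, then
$\sigma_{p,q}=2m_{p,q}$ and no type is extreme. If $k\ge n$, then both summands of
$\sigma_{p,q}$ equal $m_{p,q}/(k+1-n)$, except that one of them is zero when $(p,q)$
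is extreme. Hence $\varepsilon_{p,q}\sigma_{p,q}=2m_{p,q}/(k+1-n)$.

Now let $a\in F^k_{p,q}$, and apply \eqref{eq:ddiag}, Proposition
\ref{prop:boundary} and \eqref{eq:m}. For $k\le n$, the two symbols map $a$ to
$$
2m_{p,q}\,\nu\wedge a\qquad\text{and}\qquad\tfrac{2m_{p,q}}{n+1-k}\,\nu\wedge a .
$$
For $k>n$, the form $\nu\wedge a$ has type $(p+1,q+1)$, and they map $a$ to
$$
-2m_{p+1,q+1}\,\nu\wedge a\qquad\text{and}\qquad
\tfrac{2m_{p+1,q+1}}{k+1-n}\,\nu\wedge a .
$$
In both cases the ratio is $c_k$, so Proposition \ref{prop:symbol} completes the
proof.
\end{proof}

\subsection{The extreme types}\label{4.3}
We finish by showing that $\varepsilon$ cannot be removed from Theorem
\ref{thm:real}.

\begin{prop}\label{prop:obstruction}
For $0\le k\le 2n+1$, let $\Psi_k:\Om^k(S)\to\Om^k(X)$ be adapted transforms with
coclosed values. Suppose that
$d\circ\underline\Psi_k=b_k\,\underline\Psi_{k+1}\circ D_k$ for $0\le k\le 2n$, with
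constants $b_k\ne0$. Then all $\Psi_k$ vanish.
\end{prop}
\begin{proof}
By Theorem \ref{thm:complex}, each $\Psi_k$ is diagonal, with coefficients
$t^k_{p,q}$, say. Let $n<k\le2n$, and suppose that $t^{k+1}_{p,q}=t^{k+1}$ does not
depend on the type. Then \eqref{eq:ddiag} and Proposition \ref{prop:boundary} give
\begin{equation}\label{eq:top}
2(n-k)\,t^k_{p,q}=b_k\,(2n+1-k)\,t^{k+1}.
\end{equation}
Only one type occurs in $F^{2n+1}$. By descending induction, $t^k_{p,q}=t^k$ is
independent of the type for all $k>n$.

Take a non-zero $a\in F^n_{n,0}$. By Proposition \ref{prop:boundary}, the symbol of
$\Psi_{n+1}\circ d$ maps $a$ to
$$
(n+1)\,t^{n+1}\,\bigl(\nu'+(n+1)\nu''\bigr)\wedge a .
$$
The symbol of $d\circ\Psi_n$ maps $a$ to a multiple of $(\nu'+\nu'')\wedge a$. Since
$n\ge1$, this forces $t^{n+1}=0$. By \eqref{eq:top}, $\Psi_k=0$ for all $k>n$. By
\eqref{eq:ddiag}, $d\circ\Psi_k=0$ implies $\Psi_k=0$, so $\Psi_n,\dots,\Psi_0$ vanish
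in turn.
\end{proof}

The discrepancy with \cite{CHJ} can be traced to the parameters $\al_{p,q}$ and
$\beta_{p,q}$ defined before Theorem 4.10 there. They contain the factors $(n-q)!$
and $(n-p)!$, one of which is undefined for an extreme type. The computation for
$p+q=n+1$ needs the two terms of $p\,\al_{p,q}+q\,\beta_{p,q}$ to be equal. For $q=0$
the second term is zero, whatever value $\beta_{n+1,0}$ is given. This is the missing
summand of $\sigma_{p,q}$ in our proof.

Formula \eqref{eq:original} can be had without $\varepsilon$ in two ways. First, for
$k>n$ one may take non-zero real coefficients that are independent of the type and
satisfy \eqref{eq:top} with $b_k=c_k$. Then part (i) of Theorem \ref{thm:real}
remains true, and \eqref{eq:original} holds for every $k\ne n$.

Second, one may multiply the extreme components of $\Phi_k$ by $k-n+1$ for all $k>n$.
This replaces $\Phi_{n+1}$ by $\varepsilon\circ\Phi_{n+1}$, which gives
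\eqref{eq:original} for $k=n$. For $n<k\le2n$, it changes the symbol only on those
$F^k_{p,q}$ for which $(p+1,q+1)$ is extreme. There the symbol is multiplied by
$(k-n+2)/2$, up to a multiple of $\theta\wedge h\mapsto\nu\wedge h$, which
contributes nothing to \eqref{eq:interior}. So \eqref{eq:original} holds for every
$k$. Part (i) also remains true, except for coclosedness in degrees above $n$.

\end{document}
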